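\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ly}{\mathsf L}
\newcommand{\Ob}{\mathscr O}
\newcommand{\St}{\mathscr S}
\newcommand{\Er}{\mathcal E}
\newcommand{\Hi}{{\mathscr H^\infty}}
\newcommand{\Ht}{{\mathscr H^2}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[Near-optimal stochastic and bilinear model reduction]{Near-optimal stochastic and bilinear model reduction with two-sided error bounds}
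\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithmic factor that cannot be removed, how well a linear stochastic (partial) differential equation with multiplicative Wiener noise can be approximated in the $L^2$-gain by a system of order $r$. The answer is a Hankel-type width, which in the absence of noise is the $(r+1)$-st Hankel singular value. For finite-dimensional systems we give a polynomial-time algorithm that returns a stable model of order less than $2r$ whose error is at most $9r$ times the best error of order $r$, whatever the dimension, stiffness or noise intensity. The same construction achieves the factor $\sqrt2$ in the $\Ht$ norm of bilinear systems. The best $L^2$-gain error of order exactly $r$ is NP-hard to approximate within any constant. The main tool is a constructive way to form a minimum of two quadratic Lyapunov functions.
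\end{abstract}

\maketitle

\section{Introduction}

The Hankel singular values $\sigma_1\ge\sigma_2\ge\dots$ of a linear system answer two questions. They bound the error of balanced truncation from above, and $\sigma_{r+1}$ bounds the error of \emph{every} model of order $r$ from below \cite{AAK,Gl,GCP}. It is the second bound that tells us how many states a given accuracy requires, and whether a given reduced model is close to the best one.

For systems with multiplicative noise, and for the bilinear systems that share their Volterra kernels, work has concentrated on the first question. The standard, or type I, gramians \cite{BD} do not give an $L^2$-gain bound proportional to the sum of the discarded singular values \cite{BDR}. Becker and Hartmann \cite{BH} bounded the error, also in infinite dimensions, by the trace distance between the Hankel operators of the full and the reduced system; see also \cite{BHRR}. That distance is known only after the reduction. The type II gramians of \cite{DB,BDR} restore the bound by twice the sum of the discarded values, and have been extended to bilinear and nonlinear systems \cite{Re1,Re3}. They are far from unique, however, and the need to optimise over them was already pointed out in \cite{BDR}. Methods based on $\Ht$ optimisation \cite{ZL,BB,FG,RF} aim at first-order optimality conditions. To our knowledge, no efficient method for these systems has been shown to come within a dimension-free factor of the best reduced model, and no sequence of singular values has been shown to bound the best $L^2$-gain error from both sides.

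This article provides both. We identify the numbers that replace the Hankel singular values, and we construct reduced models that nearly attain them. The \emph{key idea} is borrowed from potential theory, where the minimum of two superharmonic functions is superharmonic. Two symmetric matrices have no greatest lower bound unless they are comparable \cite{Ka}. We show that if both are Lyapunov functions of a stochastic system, then one of their maximal lower bounds is again a Lyapunov function, and can be computed. When one of the two matrices is the observability gramian, this lower bound determines a reduced system and controls its error.

The main results are stated in the remainder of the introduction. Section~\ref{sec:widths} proves the lower bound. Section~\ref{sec:min} constructs the minimum and the reduced system, and Section~\ref{sec:global} estimates its error. Section~\ref{sec:app} derives the algorithms and discusses their limits. Two appendices treat the passage to infinite dimensions and the running time.

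\subsection*{Set-up and main results}

Let $X$ and $\mathcal H$ be real separable Hilbert spaces, let $A$ generate a $C_0$-semigroup $(T(t))$ on $X$, and let $N_j\in\mathcal L(X)$, $B\in\mathcal L(\R^m,X)$ and $C\in\mathcal L(X,\mathcal H)$. Let $w_1,\dots,w_d$ be independent standard Wiener processes with their augmented natural filtration. We write $L^2_{\rm ad}$ for the adapted processes with $\|u\|^2:=\E\int_0^\infty|u_t|^2\,dt<\infty$. For controls $u\in L^2_{\rm ad}$ we consider the mild solution of
\begin{equation}\label{eq:sys}
dx_t=(Ax_t+Bu_t)\,dt+\sum_{j=1}^dN_jx_t\,dw_j(t),\qquad y_t=Cx_t .
\end{equation}
Let $\Phi(t,s)$ be the flow of the homogeneous equation and $\Phi(t):=\Phi(t,0)$. By a \emph{system} we always mean a tuple $\Sigma=(A,N,B,C)$ that is exponentially stable in mean square: $\E|\Phi(t)x|^2\lesssim e^{-2\nu_0t}|x|^2$ for some $\nu_0>0$. Its \emph{order} is $\dim X$.

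The output is $y=Wx_0+Gu$, where $(Wx)_t:=C\Phi(t)x$ is the observability map and $G$ is the input-output map. The observability gramian is $\Ob:=W^*W$. With $\eta(t)^2:=\E\|C\Phi(t)B\|_{\rm HS}^2$ and a fixed $\nu\in(0,\nu_0)$, we put
\[
\|\Sigma\|_\Hi:=\|G\|,\qquad \|\Sigma\|_\Ht^2:=\int_0^\infty\eta(t)^2\,dt,\qquad \Lambda(\Sigma)^2:=\frac1\nu\int_0^\infty e^{2\nu t}\eta(t)^2\,dt .
\]
The first is the stochastic $\Hi$ norm, or $L^2$-gain, of \cite{HP}. The error system $\Sigma-\wt\Sigma$ consists of two systems driven by the same control and the same noise, with output $y-\wt y$. The quantities we want to know are the best errors over all systems $\wt\Sigma$ of order at most $r$,
\[
\Er_r(\Sigma):=\inf\|\Sigma-\wt\Sigma\|_\Hi\qquad\text{and}\qquad \Er_r^{(2)}(\Sigma):=\inf\|\Sigma-\wt\Sigma\|_\Ht .
\]

\begin{defi}\label{def:width}
For $\gamma>0$ let $\St_\gamma(\Sigma)$ be the set of bounded operators $S\ge0$ on $X$ whose quadratic form $S[x]:=\langle Sx,x\rangle$ satisfies
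\begin{equation}\label{eq:diss}
\E\,S[x_t]\le S[x_0]+\gamma^2\,\E\int_0^t|u_s|^2\,ds
\end{equation}
for all $x_0\in X$, $u\in L^2_{\rm ad}$ and $t\ge0$. The \emph{Hankel width} $s_r(\Sigma)$ is the infimum of all $\gamma$ for which there are $S\in\St_\gamma(\Sigma)$ and a space $\mathcal V\subset L^2_{\rm ad}$ of outputs with $\dim\mathcal V\le r$ such that
\[
\dist(Wx,\mathcal V)^2\le S[x]\qquad\text{for all }x\in X.
\]
\end{defi}

The forms in \eqref{eq:diss} are storage functions in the sense of \cite{Wi}. The space $\mathcal V$ is arbitrary and need not come from a reduced system. Our first result says that the widths nevertheless determine the best error.

\begin{theo}\label{theo:two}
For every system, of finite or infinite order, and every $r\ge0$,
\[
s_r\le\Er_r\le s_r\left(4+3\log_2\Big(1+\frac{\Lambda}{s_r}\Big)\right),
\]
where the right-hand side is zero if $s_r=0$.
\end{theo}

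The order is the same on both sides and no summability is assumed. In particular, $(s_r)$ and $(\Er_r)$ have the same algebraic decay exponent and the same exponential rate. The logarithm cannot be removed for any $r$, see Example~\ref{ex:log}.

We next turn to algorithms, and to guarantees in which no constant depends on the system. For integers $1\le r\le k$ let
\[
\kappa:=\frac{k+1}{k+1-r}.
\]
In the following two theorems the input consists of a system on $\R^n$ with rational matrices, integers $1\le r\le k<n$, and a rational tolerance $\delta\in(0,1)$. Polynomial time refers to the binary length of this input.

\begin{theo}\label{theo:inf}
One can compute in polynomial time a system $\wh\Sigma$ of order at most $k$ with
\[
\|\Sigma-\wh\Sigma\|_\Hi\le\big(2k+2r+1+2r\sqrt\kappa\,\big)\,\Er_r(\Sigma)+\delta .
\]
The factor is less than $9r$ for $k=2r-1$, and it is $\mathcal O(r^{3/2})$ for $k=r$.
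\end{theo}

For $d=m$, the same matrices define the bilinear system $x'=Ax+\sum_ju_jN_jx+Bu$, $y=Cx$, and $\|\Sigma\|_\Ht$ is its usual $\Ht$ norm \cite{ZL}. By \cite{Re2}, the outputs of two such systems started at zero differ at every time by at most $\|\Sigma-\wh\Sigma\|_\Ht\,e^{\|u\|^2/2}\|u\|$. Our construction also covers this norm.

\begin{theo}\label{theo:H2}
For bilinear and stochastic systems, one can compute in polynomial time a system $\wh\Sigma$ of order at most $k$ with
\[
\|\Sigma-\wh\Sigma\|_\Ht\le\sqrt\kappa\;\Er^{(2)}_r(\Sigma)+\delta .
\]
\end{theo}

Some loss in Theorem~\ref{theo:inf}, in the order or in the factor, is unavoidable.

\begin{prop}\label{prop:hard}
It is NP-hard to approximate $\Er_r(\Sigma)$, or $s_r(\Sigma)$, within any constant factor.
\end{prop}

We do not know whether a constant factor in the $\Hi$ norm can be reached in polynomial time with order $\mathcal O(r)$. Our algorithms solve a semidefinite program, and we make no claim about their efficiency for very large $n$.

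\subsection*{The finite-dimensional case and relation to earlier work}

Let $X=\R^n$ and
\[
\Ly(S):=A^TS+SA+\sum_jN_j^TSN_j ,
\]
so that $\Ly(\Ob)=-C^*C$. A type II reachability gramian \cite{DB,BDR} is any $\mathscr P>0$ with $\Ly(\mathscr P^{-1})+\mathscr P^{-1}BB^T\mathscr P^{-1}\le0$. We show in Lemma~\ref{lem:lmi} that, for $r<n$,
\begin{equation}\label{eq:typeII}
s_r=\inf_{\mathscr P\text{ of type II}}\sqrt{\lambda_{r+1}(\mathscr P\Ob)},
\end{equation}
with eigenvalues in decreasing order. For $N=0$ this is $\sigma_{r+1}$. Theorem~\ref{theo:two} thus says that the optimised type II singular values are the right invariants for the $L^2$-gain. The type I values are not even lower bounds, see Example~\ref{ex:typeI}. If one type II gramian has geometrically decaying singular values, the bound of \cite{DB,BDR} by their tail sum saves our logarithm. For algebraic decay the tail sum loses a factor $r$ or diverges.

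The lower bound in Theorem~\ref{theo:two} is the easier half. It is close to the descriptions of $\Hi$ model reduction by matrix inequalities with a non-convex rank constraint, see \cite{BDG} and, for stochastic systems, \cite{XC}. The use of indefinite forms and fixed points in Hankel approximation goes back to Ball and Helton \cite{BaH} and Treil and Volberg \cite{TV}. Popescu \cite{Po} extended it to Fock spaces, and \cite{LPR} discusses the lack of a constructive version in that setting. Proposition~\ref{prop:min} below is a finite-dimensional, constructive relative of these results. Maximal lower bounds of two matrices were parametrised by Stott \cite{St}. The Earle--Hamilton theorem was applied to nonlinear matrix equations in \cite{HRS}.

\subsection*{Notation}

We write $|\cdot|$ for the norms of $X$, $\mathcal H$ and Euclidean spaces, and $\|\cdot\|$ for operator norms and the norm of $L^2_{\rm ad}$. The number of positive eigenvalues of a symmetric matrix $D$ is $n_+(D)$. In finite dimensions, stability is equivalent to the existence of $S>0$ with $\Ly(S)<0$. In that case $\Pi>0$ denotes the unique solution of $\Ly(\Pi)=-I$.

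\section{Storage functions and Hankel widths}\label{sec:widths}

We first express the widths by matrix inequalities.

\begin{lemm}\label{lem:lmi}
Let $X=\R^n$.
\begin{enumerate}
\item[(i)] A matrix $S\ge0$ belongs to $\St_\gamma$ if and only if
\begin{equation}\label{eq:lmi}
\Ly(S)[x]+2\langle Sx,Bu\rangle\le\gamma^2|u|^2\qquad\text{for all }x\in\R^n,\ u\in\R^m .
\end{equation}
\item[(ii)] The width $s_r$ is the infimum of all $\gamma$ such that $n_+(\Ob-S)\le r$ for some $S\in\St_\gamma$. One may require in addition that $S>0$, that $\Ly(S)<0$, and that $\Ob-S$ is invertible.
\item[(iii)] Formula \eqref{eq:typeII} holds, and $s_r=\sigma_{r+1}$ if $N=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) It\^o's formula shows that \eqref{eq:lmi} implies \eqref{eq:diss}. For the converse, take $u$ constant near $t=0$ and differentiate there.

(ii) If $\dist(Wx,\mathcal V)^2\le S[x]$ for all $x$, then $\Ob-S\le W^*P_{\mathcal V}W$, where $P_{\mathcal V}$ is the orthogonal projection. Hence $n_+(\Ob-S)\le\dim\mathcal V$. Conversely, choose a basis $(b_i)$ in which both non-negative forms $\Ob$ and $S$ are diagonal. Then the span $\mathcal V$ of those $Wb_i$ with $\Ob[b_i]>S[b_i]$ satisfies $\dist(Wx,\mathcal V)^2\le S[x]$.

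Replacing $S$ by $S+\varepsilon\Pi$ increases $\gamma^2$ by at most $\varepsilon\|\Pi B\|^2$ and does not increase $n_+(\Ob-S)$. It gives the three additional properties for all but at most $n$ values of $\varepsilon>0$.

(iii) Put $S=\gamma^2\mathscr P^{-1}$. By a Schur complement, \eqref{eq:lmi} is the type II inequality, and $n_+(\Ob-S)\le r$ means $\lambda_{r+1}(\mathscr P\Ob)\le\gamma^2$. For $N=0$ the type II inequality reads $A\mathscr P+\mathscr PA^T+BB^T\le0$. Its solutions dominate the reachability gramian and come arbitrarily close to it.
\end{proof}

The next lemma moves a storage function from one system to another. The two state spaces are unrelated and may be infinite-dimensional.

\begin{lemm}\label{lem:transfer}
Let $S\in\St_\sigma(\Sigma)$ and $\gamma>\|\Sigma-\wt\Sigma\|_\Hi$. Then there is $\wt S\in\St_{\sigma+\gamma}(\wt\Sigma)$ such that
\[
\inf_{x\in X}\Big(S[x]^{1/2}+\|Wx-\wt W\wt x\|\Big)\le\wt S[\wt x]^{1/2}\qquad\text{for all }\wt x\in\wt X .
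\]
\end{lemm}

\begin{proof}
Let $W_e$ and $G_e$ be the maps of the error system. For $z=(x,\wt x)$ put
\[
S_e[z]:=\sup_{u\in L^2_{\rm ad}}\big(\|W_ez+G_eu\|^2-\gamma^2\|u\|^2\big)\ \ge\ \|Wx-\wt W\wt x\|^2 .
\]
Since $\|G_e\|<\gamma$, the supremum is attained at $u=(\gamma^2-G_e^*G_e)^{-1}G_e^*W_ez$. This is a bounded linear function of $z$, so $S_e$ is a bounded quadratic form.

Take any control on $(0,t)$ and continue it by the maximiser for the state $z_t$, built from the increments of the noise after time $t$. These increments are independent of the past, so
\[
S_e[z_0]\ge\E\int_0^t\big(|y_s-\wt y_s|^2-\gamma^2|u_s|^2\big)\,ds+\E\,S_e[z_t].
\]
Thus $S_e\in\St_\gamma(\Sigma-\wt\Sigma)$. It follows that
\[
S'[(x,\wt x)]:=(\sigma+\gamma)\big(\sigma^{-1}S[x]+\gamma^{-1}S_e[(x,\wt x)]\big)
\]
belongs to $\St_{\sigma+\gamma}(\Sigma-\wt\Sigma)$. By the Cauchy--Schwarz inequality it dominates $(S[x]^{1/2}+\|Wx-\wt W\wt x\|)^2$.

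Define $\wt S[\wt x]:=\inf_xS'[(x,\wt x)]$, which is again a bounded non-negative quadratic form. For every $x_0$,
\[
\E\,\wt S[\wt x_t]\le\E\,S'[(x_t,\wt x_t)]\le S'[(x_0,\wt x_0)]+(\sigma+\gamma)^2\,\E\int_0^t|u_s|^2\,ds .
\]
Taking the infimum over $x_0$ finishes the proof.
\end{proof}

\begin{corr}\label{cor:lower}
Any two systems satisfy $|s_r(\Sigma)-s_r(\wt\Sigma)|\le\|\Sigma-\wt\Sigma\|_\Hi$. In particular, $s_r\le\Er_r$.
\end{corr}

\begin{proof}
We have $\dist(\wt W\wt x,\mathcal V)\le\dist(Wx,\mathcal V)+\|Wx-\wt W\wt x\|$ for all $x$. So if $(S,\mathcal V)$ is admissible for $\Sigma$ in Definition~\ref{def:width}, then $(\wt S,\mathcal V)$ is admissible for $\wt\Sigma$. By symmetry this proves the first claim. If $\wt\Sigma$ has order at most $r$, then $\wt S=0$ and $\mathcal V=\operatorname{ran}\wt W$ show that $s_r(\wt\Sigma)=0$.
\end{proof}

We shall also need the type II truncation bound of \cite{DB,BDR}, for truncation to order zero and with the control allowed in the noise term. The proof uses the same energy function as \cite{BDR}.

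\begin{lemm}\label{lem:bern}
Let $(A,N)$ be stable on $\R^k$ and consider
\[
dx=(Ax+Bu)\,dt+\sum_j(N_jx+B_ju)\,dw_j,\qquad y=Cx,\qquad x_0=0 .
\]
Suppose that $S\ge\Ob$ and $2\langle Sx,Ax+Bu\rangle+\sum_jS[N_jx+B_ju]\le\gamma^2|u|^2$ for all $x$ and $u$. Then $\|y\|\le2k\gamma\|u\|$.
\end{lemm}

\begin{proof}
Add $\varepsilon\Pi$ to $\Ob$ and to $S$, which changes $\gamma^2$ by $\mathcal O(\varepsilon)$. It then suffices to prove the claim when $S$ satisfies the stated inequality and there is $Q$ with $0<Q\le S$ and $\Ly(Q)+C^*C\le0$. We do this by induction on $k$, without using stability. The case $k=0$ is trivial.

Choose coordinates in which $S=I$ and $Q=\diag(\tau_1^2,\dots,\tau_k^2)$, so that $\tau_k\le1$. Let $P$ be the projection onto the first $k-1$ coordinates. Let $x'$ solve the equation with $P$ applied to its drift and diffusion coefficients, with $x'_0=0$. Since $S$ and $Q$ are diagonal, this system of order $k-1$ satisfies the same hypotheses.

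Consider the It\^o drift of $Q[x-x']+\tau_k^2|x+x'|^2$. Deleting $P$ from the formula for this drift affects only the terms from the last coordinate. There $x'_k=0$, so the changes in the first-order terms cancel, while the second-order terms increase by $2\tau_k^2\sum_j(N_jx'+B_ju)_k^2$. After the deletion, the two hypotheses, applied at $x-x'$ and at $(x+x',2u)$, bound the drift by
\[
-|C(x-x')|^2+4\tau_k^2\gamma^2|u|^2 .
\]
Integration gives $\|y-Cx'\|\le2\gamma\|u\|$, and the induction hypothesis applies to $Cx'$.
\end{proof}

\section{Minima of Lyapunov functions}\label{sec:min}

In this section $X=\R^n$. Let $\mathbb B$ be the open unit ball of $\mathbb C^{p\times q}$ in the operator norm. We call $(K,a,b)$ a \emph{boundary triple} if $\|K\|=1$ and $a,b$ are unit vectors with $Kb=a$. Then also $K^*a=b$.

We use the Earle--Hamilton theorem \cite{EH}: a holomorphic map of $\mathbb B$ into a compact subset of $\mathbb B$ has a unique fixed point, and its iterates converge to that point.

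\begin{lemm}\label{lem:hol}
Let $F$ be a polynomial map of $\mathbb C^{p\times q}$ into itself with $\re a^*F(K)b>0$ for all boundary triples. Then $F$ has exactly one zero in $\mathbb B$, and its derivative there is invertible.
\end{lemm}

\begin{proof}
We claim that $f(K):=K-\tau F(K)$ maps $\overline{\mathbb B}$ into $\mathbb B$ for small $\tau>0$. Otherwise there are $\tau_i\downarrow0$, $K_i\in\overline{\mathbb B}$ and unit vectors $a_i,b_i$ with $\re a_i^*(K_i-\tau_iF(K_i))b_i\ge1$. Then $\re a_i^*F(K_i)b_i\le0$ and $\re a_i^*K_ib_i\to1$. A limit point is a boundary triple that violates the hypothesis.

So $f$ has a unique fixed point $K_0\in\mathbb B$. Its iterates are bounded and converge to a constant, hence their derivatives $f'(K_0)^i$ tend to zero. Therefore $\tau F'(K_0)=I-f'(K_0)$ is invertible.
\end{proof}

\begin{prop}\label{prop:min}
Let $Q$ and $S$ be real symmetric matrices such that $\Ly(Q)<0$, $\Ly(S)<0$ and $Q-S$ is invertible. Then there is a real symmetric $Z$ with
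\[
\Ly(Z)<0,\qquad Z\le Q,\qquad Z\le S,\qquad\rank(Q-Z)=n_+(Q-S).
\]
\end{prop}

\begin{proof}
After a change of coordinates, $Q-S=J:=\diag(I_p,-I_q)$. If $p=0$ take $Z=Q$, and if $q=0$ take $Z=S$. Otherwise put $H_Q:=-\Ly(Q)$ and $H_S:=-\Ly(S)$, and choose $h>0$ with $H_Q,H_S\ge hI$. Define the cubic polynomial
\begin{equation}\label{eq:F}
F(K):=\begin{pmatrix}I&K\end{pmatrix}\left(H_Q+JA+\sum_jN_j^T\begin{pmatrix}I&-K\\0&0\end{pmatrix}N_j\right)\begin{pmatrix}K\\I\end{pmatrix}.
\end{equation}

\emph{Step 1: $F$ has a real zero in $\mathbb B$.}
For a boundary triple put $z=\binom ab$, so that $\binom KIb=z$ and $a^*(I\ \ K)=z^*$. Write $N_jz=\binom{f_j}{g_j}$. From $\Ly(J)=H_S-H_Q$ we obtain
\[
2\re z^*JAz=z^*(H_S-H_Q)z-\sum_j\big(|f_j|^2-|g_j|^2\big).
\]
Since $|z|^2=2$, it follows that
\begin{equation}\label{eq:boundary}
2\re a^*F(K)b=z^*(H_Q+H_S)z+\sum_j\big(|f_j|^2+|g_j|^2-2\re f_j^*Kg_j\big)\ge4h .
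\end{equation}
By Lemma~\ref{lem:hol}, $F$ has a unique zero in $\mathbb B$. It is real because $F$ has real coefficients.

\emph{Step 2: every real $K\in\mathbb B$ with $\|F(K)\|<h$ yields a matrix $Z$.}
Put
\[
U_+:=\begin{pmatrix}I\\K^T\end{pmatrix},\quad U_-:=\begin{pmatrix}K\\I\end{pmatrix},\quad\ell_+:=\begin{pmatrix}I&-K\end{pmatrix},\quad\ell_-:=\begin{pmatrix}-K^T&I\end{pmatrix},
\]
and $\Delta_+:=I-KK^T$, $\Delta_-:=I-K^TK$. The matrix $(U_+\ U_-)$ is invertible, and we have $\ell_\pm U_\pm=\Delta_\pm$ and $\ell_\pm U_\mp=0$. The matrices $\alpha_\pm:=\ell_\pm^T\Delta_\pm^{-1}\ell_\pm$ are non-negative, of ranks $p$ and $q$. Testing against $U_+$ and $U_-$ shows that $\alpha_+-\alpha_-=J$. We can therefore define
\[
Z:=Q-\alpha_+=S-\alpha_- .
\]
It remains to show that $R:=-\Ly(Z)=H_Q+\Ly(\alpha_+)=H_S+\Ly(\alpha_-)$ is positive definite.

Let $a\in\R^p$ and $b\in\R^q$, and now set
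\[
f_j:=\Delta_-^{-1/2}\ell_-N_jU_+a,\qquad g_j:=\Delta_+^{-1/2}\ell_+N_jU_-b .
\]
Since $\alpha_\mp U_\pm=0$, the two formulas for $R$ give
\[
R[U_+a]=H_S[U_+a]+\sum_j|f_j|^2,\qquad R[U_-b]=H_Q[U_-b]+\sum_j|g_j|^2 .
\]
Since $U_+^T\alpha_+=\ell_+=U_+^TJ$, the mixed block is
\[
U_+^TRU_-=U_+^T(H_Q+JA)U_-+\sum_j\big(\Delta_+^{-1}\ell_+N_jU_+\big)^T\ell_+N_jU_- .
\]
We insert the identities
\[
\Delta_+^{-1}\ell_+=\begin{pmatrix}I&0\end{pmatrix}-\Delta_+^{-1}K\ell_-,\qquad K^T\Delta_+^{-1}=\Delta_-^{-1/2}K^T\Delta_+^{-1/2},
\]
and find $a^TU_+^TRU_-b=a^TF(K)b-\sum_jf_j^TK^Tg_j$. Finally, $|U_+a|\ge|a|$, $|U_-b|\ge|b|$ and $\|K\|<1$, so that
\[
R[U_+a+U_-b]\ge\big(h-\|F(K)\|\big)\big(|a|^2+|b|^2\big).\qedhere
\]
\end{proof}

\subsection{The reduced system}\label{sec:red}

Let $Z\le\Ob$ satisfy $R:=-\Ly(Z)>0$, and write $\Ob-Z=M^TM$ with $M\in\R^{p\times n}$ of rank $p$. Put
\[
\wh R:=(MR^{-1}M^T)^{-1},\qquad V:=R^{-1}M^T\wh R,
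\]
so that $MV=I$ and $V^TR=\wh RM$. We define the reduced system $\wh\Sigma$ of order $p$ by
\begin{equation}\label{eq:red}
\wh A:=MAV-\wh R,\qquad\wh N_j:=MN_jV,\qquad\wh B:=MB,\qquad\wh C:=CV .
\end{equation}
For $p=0$ it is the zero system. Its error is controlled by the \emph{residual system} $\Sigma_Z:=(A,N,B,R^{1/2})$, whose observability gramian is $Z$.

\begin{lemm}\label{lem:red}
For all $x\in\R^n$ and $z\in\R^p$,
\begin{equation}\label{eq:energy}
2\langle Mx-z,MAx-\wh Az\rangle+\sum_j|MN_jx-\wh N_jz|^2+|Cx-\wh Cz|^2+\wh R[z]=R[x].
\end{equation}
The system $\wh\Sigma$ is stable, and
\[
\|\Sigma-\wh\Sigma\|_\Hi\le\|\Sigma_Z\|_\Hi,\qquad\|\Sigma-\wh\Sigma\|_\Ht^2\le\tr(B^TZB).
\]
\end{lemm}

\begin{proof}
We have $R=C^*C+\Ly(M^TM)$, that is,
\[
R[x]=|Cx|^2+2\langle Mx,MAx\rangle+\sum_j|MN_jx|^2 .
\]
The left-hand side of \eqref{eq:energy} therefore equals $R[x-Vz]+2\langle Mx-z,\wh Rz\rangle+\wh R[z]$. Since $R[x-Vz]=R[x]-2\langle Mx,\wh Rz\rangle+\wh R[z]$, the identity follows. For $x=0$ it gives $\wh A+\wh A^T+\sum_j\wh N_j^T\wh N_j<0$, so $\wh\Sigma$ is stable.

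Let $x_t$ and $z_t$ be the states of $\Sigma$ and $\wh\Sigma$ for the same control, with $z_0=Mx_0$. The control cancels in $d(Mx_t-z_t)$, and the first two terms of \eqref{eq:energy} form the It\^o drift of $|Mx_t-z_t|^2$. Hence $\|y-\wh y\|^2\le\E\int_0^\infty R[x_t]\,dt$. The choice $x_0=0$ gives the first estimate. For the second, take $u=0$ and sum over the columns $x_0$ of $B$.
\end{proof}

\section{Global error estimates}\label{sec:global}

We now bound the gain of the residual system in two ways. The first uses the dyadic decomposition of a triangle into rectangles that is familiar from triangular truncation \cite{KP}.

For any system, $(Gu)_t=\int_0^tC\Phi(t,s)Bu_s\,ds$, see \cite[Section 5]{BH}. Let $G_D$ be this operator with its kernel restricted to a measurable set $D$ of pairs $s<t$. Suppose that all differences $t-s$ in $D$ lie in an interval $I$. As $\Phi(t,s)B$ is independent of $u_s$, the inequalities of Minkowski and Young give
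\begin{equation}\label{eq:young}
\|G_D\|\le\int_I\eta(t)\,dt .
\end{equation}
In particular, $\|\Sigma\|_\Hi\le\Lambda(\Sigma)/\sqrt2$.

\begin{prop}\label{prop:log}
Let $Z$ be as in Section~\ref{sec:red}, and suppose that $Z\le S$ for some $S\in\St_\sigma(\Sigma)$. Then
\[
\|\Sigma_Z\|_\Hi\le\sigma\big(4+3\log_2(1+\Lambda(\Sigma)/\sigma)\big).
\]
\end{prop}

\begin{proof}
If the control is supported in an interval ending at time $b$, the output energy of $\Sigma_Z$ after time $b$ is
\begin{equation}\label{eq:block}
\E\,Z[x_b]\le\E\,S[x_b]\le\sigma^2\|u\|^2 .
\end{equation}
Let $\eta_Z$ be the function $\eta$ of $\Sigma_Z$, and write $\Lambda=\Lambda(\Sigma)$. Since $Z\le\Ob$,
\[
\int_b^\infty\eta_Z^2\,dt=\E\tr\big(B^T\Phi(b)^TZ\Phi(b)B\big)\le\int_b^\infty\eta^2\,dt\le\nu\Lambda^2e^{-2\nu b},
\]
and hence
\begin{equation}\label{eq:tail}
\int_b^{b+\tau}\eta_Z\,dt\le\sqrt{\nu\tau}\,\Lambda e^{-\nu b}.
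\end{equation}

Let $\rho:=1+\Lambda/\sigma$, $l:=\lceil3\log_2\rho\rceil$ and $\tau_i:=2^i/(\nu\rho^2)$, so that $\nu\tau_l\ge\rho$. The intervals of level $i$ are $[j\tau_i,(j+1)\tau_i)$ with $j\in\mathbb N_0$. We split the pairs $s<t$ into $l+3$ sets.
\begin{enumerate}
\item[(a)] The points lie in the same interval of level $0$. By \eqref{eq:young} and \eqref{eq:tail}, this part has norm at most $\Lambda/\rho\le\sigma$.
\item[(b)] For a fixed $i\in\{1,\dots,l\}$, they lie in the two halves of an interval of level $i$. This part is a sum of blocks with disjoint input intervals and disjoint output intervals. By \eqref{eq:block} it has norm at most $\sigma$.
\item[(c)] They lie in adjacent intervals of level $l$. As in (b), the norm is at most $\sigma$.
\item[(d)] For the remaining pairs, $t-s\ge\tau_l$. By \eqref{eq:young}, and \eqref{eq:tail} with $\tau=1/\nu$, the norm is at most $\Lambda\sum_{j\ge0}e^{-\rho-j}\le\sigma\rho e^{-\rho}/(1-e^{-1})\le\sigma$.
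\end{enumerate}
The total is at most $(l+3)\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:two}]
The lower bound is Corollary~\ref{cor:lower}. For the upper bound, suppose first that $X=\R^n$ and that $C$ is injective, so that $\Ly(\Ob)<0$. Let $\sigma>s_r$ and choose $S\in\St_\sigma$ with all the properties in Lemma~\ref{lem:lmi}(ii). Proposition~\ref{prop:min} with $Q=\Ob$ gives $Z\le\Ob,S$ with $\rank(\Ob-Z)\le r$. By Lemma~\ref{lem:red} and Proposition~\ref{prop:log}, the system \eqref{eq:red} has order at most $r$ and error at most $\sigma(4+3\log_2(1+\Lambda/\sigma))$. Now let $\sigma\downarrow s_r$.

In general, appending zero outputs to $\Sigma$ changes none of $s_r$, $\Er_r$ and $\Lambda$. Lemma~\ref{lem:dense} gives finite-dimensional systems $\Sigma_i$ with injective output operators such that $\Lambda(\Sigma-\Sigma_i)\to0$. Then $\Lambda(\Sigma_i)\to\Lambda(\Sigma)$ and $\|\Sigma-\Sigma_i\|_\Hi\to0$. Consequently $\Er_r(\Sigma_i)\to\Er_r(\Sigma)$, and $s_r(\Sigma_i)\to s_r(\Sigma)$ by Corollary~\ref{cor:lower}. The upper bound is continuous in $(s_r,\Lambda)$, so it passes to the limit.
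\end{proof}

The second estimate removes $\Lambda$ by comparing the residual system with an arbitrary competitor. The competitor appears only in the proof and plays no part in the construction.

\begin{prop}\label{prop:compare}
Under the assumptions of Proposition~\ref{prop:log}, let $p=\rank(\Ob-Z)$. Then for every $r\ge0$,
\[
\|\Sigma_Z\|_\Hi\le(2p+2r+1)\,\Er_r(\Sigma)+2r\sigma .
\]
\end{prop}

\begin{proof}
Let $\wt\Sigma$ have order at most $r$, and let $\gamma>\|\Sigma-\wt\Sigma\|_\Hi$. We regard $\mathcal H$ as a subspace of $\mathcal H\oplus\R^p$. For processes with values in $\R^n$ we write $\langle\xi,\xi'\rangle_R:=\langle R\xi,\xi'\rangle$, with norm $\|\cdot\|_R$. We have to bound $\|x\|_R$ when $x_0=0$.

\emph{Step 1: a lossless system.}
For $\zeta\in\R^p$ and $\xi\in\R^n$ put $z=M\xi-\zeta$ and
\begin{gather*}
a(\zeta,\xi):=MA\xi-\wh Az,\qquad b_j(\zeta,\xi):=MN_j\xi-\wh N_jz,\\
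c(\zeta,\xi):=\big(C\xi-\wh Cz,\ -\wh R^{1/2}z\big).
\end{gather*}
Then \eqref{eq:energy} reads
\begin{equation}\label{eq:lossless}
2\langle\zeta,a\rangle+\sum_j|b_j|^2+|c|^2=R[\xi].
\end{equation}
Consider the equation $d\zeta=a(\zeta,\xi)\,dt+\sum_jb_j(\zeta,\xi)\,dw_j$ with control $\xi\in L^2_{\rm ad}$. Its homogeneous part is the stable pair $(\wh A,\wh N)$, and \eqref{eq:lossless} gives
\begin{equation}\label{eq:iso}
\|c\|^2\le|\zeta_0|^2+\|\xi\|_R^2 .
\end{equation}

\emph{Step 2: a pairing identity.}
Polarising \eqref{eq:lossless} at the points $(\zeta,\xi)$ and $(Mx,x)$ gives
\begin{equation}\label{eq:pol1}
\langle a,Mx\rangle+\langle\zeta,MAx\rangle+\sum_j\langle b_j,MN_jx\rangle+\langle c,Cx\rangle=\langle R\xi,x\rangle,
\end{equation}
where $a$, $b_j$ and $c$ are evaluated at $(\zeta,\xi)$.

The matrix $\wt M:=\wh W^*\wt W$ solves $\wh A^T\wt M+\wt M\wt A+\sum_j\wh N_j^T\wt M\wt N_j+\wh C^*\wt C=0$, by It\^o's formula and the stability of both systems. This says that the left-hand side of the next equation vanishes for $\xi=0$. It is therefore a bilinear form in $\xi$ and $\wt x$ alone, and there is a matrix $\Gamma$ with
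\begin{equation}\label{eq:pol2}
\langle a,\wt M\wt x\rangle+\langle\zeta,\wt M\wt A\wt x\rangle+\sum_j\langle b_j,\wt M\wt N_j\wt x\rangle+\langle c,\wt C\wt x\rangle=\langle R\xi,\Gamma\wt x\rangle .
\end{equation}

Let $x_t$ and $\wt x_t$ be the states of $\Sigma$ and $\wt\Sigma$ for the control $u$, and put $D:=MB-\wt M\wt B$. Apply It\^o's formula to $\langle\zeta_t,Mx_t-\wt M\wt x_t\rangle$ and use the difference of \eqref{eq:pol1} and \eqref{eq:pol2}. All three states lie in $L^2_{\rm ad}$, so the terminal term tends to zero along a sequence of times. We obtain
\begin{equation}\label{eq:pair}
\langle\xi,x-\Gamma\wt x\rangle_R=\langle c,y-\wt y\rangle-\langle D^T\zeta,u\rangle-\langle\zeta_0,Mx_0-\wt M\wt x_0\rangle ,
\end{equation}
where the first three pairings are in $L^2_{\rm ad}$. The controls $\xi,u$ and the three initial states are arbitrary.

\emph{Step 3: the term $x-\Gamma\wt x$.}
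Let $x_0=0$ and $\wt x_0=0$. For $\xi=0$, \eqref{eq:pair} and \eqref{eq:iso} give $\langle D^T\zeta,u\rangle\le\gamma|\zeta_0|\,\|u\|$ for all $u$. So the observability gramian of $(\wh A,\wh N,D^T)$ is at most $\gamma^2I$. By \eqref{eq:lossless}, Lemma~\ref{lem:bern} applies to the equation for $\zeta$ with output $D^T\zeta$, control $R^{1/2}\xi$ and storage function $\gamma^2I$. Thus $\|D^T\zeta\|\le2p\gamma\|\xi\|_R$ whenever $\zeta_0=0$. Taking $\zeta_0=0$ and $\xi=x-\Gamma\wt x$ in \eqref{eq:pair}, we conclude that
\begin{equation}\label{eq:first}
\|x-\Gamma\wt x\|_R\le(2p+1)\gamma\|u\|.
\end{equation}

\emph{Step 4: the term $\Gamma\wt x$.}
Now let $u=0$ and $\zeta_0=0$, let $x_0$ and $\wt x_0$ be arbitrary, and take again $\xi=x-\Gamma\wt x$. Then \eqref{eq:pair} gives $\|x-\Gamma\wt x\|_R\le\|Wx_0-\wt W\wt x_0\|$. Moreover $\|x\|_R^2=Z[x_0]\le S[x_0]$. Hence
\[
\|\Gamma\wt x\|_R\le\inf_{x_0}\big(S[x_0]^{1/2}+\|Wx_0-\wt W\wt x_0\|\big)\le\wt S[\wt x_0]^{1/2},
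\]
with $\wt S\in\St_{\sigma+\gamma}(\wt\Sigma)$ from Lemma~\ref{lem:transfer}. So $\wt S$ dominates the observability gramian of $(\wt A,\wt N,\wt B,R^{1/2}\Gamma)$. By Lemma~\ref{lem:bern}, this system has gain at most $2r(\sigma+\gamma)$.

Together with \eqref{eq:first} we obtain $\|\Sigma_Z\|_\Hi\le(2p+1)\gamma+2r(\sigma+\gamma)$. It remains to take the infimum over $\gamma$ and $\wt\Sigma$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Near-optimal models from semidefinite programs}

The constraint $n_+(\Ob-S)\le r$ is not convex. We use the standard relaxation of a projection to a matrix between $0$ and $I$ with a trace constraint, as is done for the radii of point sets in \cite{VVYZ}. Let $X=\R^n$ and let $C$ be injective, so that $\Ob>0$. For the $\Hi$ norm we consider the program
\begin{equation}\label{eq:Pinf}
\begin{gathered}
\text{minimise }g\text{ over }(g,S,Y)\text{ subject to}\\
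\begin{pmatrix}\Ly(S)&SB\\B^TS&-gI\end{pmatrix}\le0,\quad0\le Y\le S,\quad Y\le\Ob,\quad\tr(\Ob^{-1}Y)\ge n-r .
\end{gathered}
\end{equation}
For the $\Ht$ norm we consider
\begin{equation}\label{eq:P2}
\begin{gathered}
\text{minimise }\tr(B^TSB)\text{ subject to}\\
\Ly(S)\le0,\quad0\le S\le\Ob,\quad\tr(\Ob^{-1}S)\ge n-r .
\end{gathered}
\end{equation}

\begin{lemm}\label{lem:sdp}
The value of \eqref{eq:Pinf} is at most $s_r^2$, and the value of \eqref{eq:P2} is at most $(\Er_r^{(2)})^2$. Every feasible $S$ of either program satisfies $n_+(\Ob-\kappa S)\le k$.
\end{lemm}

\begin{proof}
For $\dim\mathcal V\le r$ put $Y[x]:=\dist(Wx,\mathcal V)^2$. Then $0\le Y\le\Ob$ and $\rank(\Ob-Y)\le r$, so $\tr(\Ob^{-1}Y)\ge n-r$. With Definition~\ref{def:width} and Lemma~\ref{lem:lmi}(i), this proves the first claim.

For the second, let $\wt\Sigma$ have order at most $r$, and take $\mathcal V=\operatorname{ran}\wt W$ and $S=Y$. Along uncontrolled solutions,
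\[
\E\,S[x_t]\le\E\int_t^\infty|y_s-\wt y_s|^2\,ds\le\|Wx_0-\wt W\wt x_0\|^2 .
\]
Minimising over $\wt x_0$ gives $\E\,S[x_t]\le S[x_0]$, so $\Ly(S)\le0$. Moreover $\tr(B^TSB)\le\|WB-\wt W\wt B\|_{\rm HS}^2=\|\Sigma-\wt\Sigma\|_\Ht^2$.

For the last claim put $Y=S$ in the case of \eqref{eq:P2}. The eigenvalues $\lambda_i\in[0,1]$ of $\Ob^{-1}Y$ satisfy $\sum_i(1-\lambda_i)\le r$. If $k+1$ of them were less than $1/\kappa$, this sum would exceed $(k+1)(1-1/\kappa)=r$. Hence $n_+(\Ob-\kappa S)\le n_+(\Ob-\kappa Y)\le k$.
\end{proof}

By Lemma~\ref{lem:lmi}(ii), the value $g_r$ of \eqref{eq:Pinf} therefore satisfies $s_{2r-1}^2/2\le g_r\le s_r^2$. A single semidefinite program thus yields both a certified lower bound for $\Er_r$ and a nearly optimal type II gramian.

\begin{proof}[Proof of Theorems~\ref{theo:inf} and~\ref{theo:H2}]
We prove the estimates here for injective $C$. Appendix~\ref{app:time} reduces the general case to this one and bounds the running time.

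Take a nearly optimal feasible point of \eqref{eq:Pinf} or \eqref{eq:P2}, respectively. Put $S':=\kappa S+\varepsilon\Pi$, where $\varepsilon>0$ is small and makes $\Ob-S'$ invertible. Then $\Ly(S')<0$, and $n_+(\Ob-S')\le k$ by Lemma~\ref{lem:sdp}. Let $Z\le\Ob,S'$ be given by Proposition~\ref{prop:min}. The system $\wh\Sigma$ in \eqref{eq:red} is stable and has order at most $k$.

In the case of \eqref{eq:Pinf}, Lemma~\ref{lem:sdp} and Corollary~\ref{cor:lower} show that $S'\in\St_\sigma$, where $\sigma$ exceeds $\sqrt\kappa\,\Er_r$ by as little as we wish. Lemma~\ref{lem:red} and Proposition~\ref{prop:compare} then give Theorem~\ref{theo:inf}.

In the case of \eqref{eq:P2}, Lemma~\ref{lem:red} gives
\[
\|\Sigma-\wh\Sigma\|_\Ht^2\le\tr(B^TZB)\le\kappa\tr(B^TSB)+\varepsilon\tr(B^T\Pi B),
\]
and Lemma~\ref{lem:sdp} gives Theorem~\ref{theo:H2}.
\end{proof}

\begin{rem}
Minima can be iterated. Let $S'_\infty$ and $S'_2$ come from the two programs with $k=2r-1$. Apply Proposition~\ref{prop:min} first to $\Ob$ and $S'_\infty$, and then to the resulting matrix and $S'_2$, adjusting $\varepsilon$ if necessary. This gives a single model of order at most $4r-2$. Up to the tolerance, its $\Hi$ error is at most $13r\,\Er_r$ and its $\Ht$ error is at most $\sqrt2\,\Er_r^{(2)}$.
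\end{rem}

\subsection{Sharpness and hardness}

Our first example shows that the standard gramians cannot replace the widths. It is built from the transpose of an example in \cite{BDR}.

\begin{ex}\label{ex:typeI}
For $a\ge2$ let $y=(x_2,a^{-3}x_3)$, where
\[
dx_1=(-a^4x_1+u_1)\,dt,\quad dx_2=-x_2\,dt+x_1\,dw,\quad dx_3=(-x_3+u_2)\,dt .
\]
Both type I gramians are diagonal. The singular values attached to the three coordinates are $a^{-4}/\sqrt8$, $a^{-2}/\sqrt8$ and $a^{-3}/2$. Type I balanced truncation to order one keeps $x_2$ and has zero output, so its error is $a^{-3}$. Keeping $x_3$ instead shows that $\Er_1\le a^{-4}/\sqrt2$. Thus both the truncation error and $\sigma_2=a^{-3}/2$ exceed $\Er_1$ by a factor of order at least $a$.
\end{ex}

\begin{ex}\label{ex:log}
Let $N=0$, and take $r+1$ decoupled copies of the system with transfer function $\sum_{j=1}^l4^j/(s+4^j)$. The Hankel operator of one copy is $\frac12\sum_jf_j\otimes f_j$, where the $f_j$ are normalised exponentials with $\langle f_i,f_j\rangle\le2^{1-|i-j|}$. Hence $s_r\le5/2$. For $\nu=1$ we have $\Lambda\le2^{l+1}\sqrt{r+1}$.

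For deterministic controls, the mean output of a competitor of order $r$ is the output of a linear system of order $r$. Its transfer function has rank at most $r$ at $s=0$, where ours equals $lI_{r+1}$. So $\Er_r\ge l$. For $l\ge\log_2(r+2)$, the upper bound of Theorem~\ref{theo:two} is therefore attained up to an absolute constant.
\end{ex}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We use Brieden's theorem \cite{Br}, see also \cite{VVYZ}: it is NP-hard to approximate the Euclidean width of a finite set of points in $\mathbb Q^p$ within any constant factor, the dimension being part of the input. If $v_1,\dots,v_m$ are the differences of the points, the width is $\omega=\min_{|\xi|=1}\max_i|\langle\xi,v_i\rangle|$. We may assume that $\omega>0$.

Let $L:=2\max_i|v_i|_{\ell^1}\ge2\omega$ and consider the system of order $n=p+m$
\[
dx=-\tfrac12x\,dt+\sum_{i=1}^mv_iz_i\,dw_i,\qquad dz=(-z+u)\,dt,\qquad y=(x,Lz).
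\]
It suffices to show that $\omega/\sqrt2\le s_{n-1}\le\Er_{n-1}\le\omega$.

Let $\xi$ attain the width and delete the coordinate $\langle\xi,x\rangle$. The squared error is $\sum_i\langle\xi,v_i\rangle^2\|z_i\|^2\le\omega^2\|u\|^2$, so $\Er_{n-1}\le\omega$.

Conversely, let $S\in\St_\gamma$ satisfy $n_+(\Ob-S)\le n-1$. Apply \eqref{eq:lmi} at the state $(0,e_i)$ with $u=e_i$, where $e_i$ is a standard basis vector. The drift vanishes, and we get $S[(v_i,0)]\le\gamma^2$. The convex hull of the vectors $\pm v_i$ contains the ball of radius $\omega$, so $S[(x,0)]\le\gamma^2|x|^2/\omega^2$. Applying \eqref{eq:lmi} at $(0,z)$ with $u=2z$ gives $S[(0,z)]\le2\gamma^2|z|^2$. Therefore
\[
S[(x,z)]\le\frac{2\gamma^2}{\omega^2}\Big(|x|^2+\frac{L^2}2|z|^2\Big)\le\frac{2\gamma^2}{\omega^2}\,\Ob[(x,z)].
\]
Since $\Ob-S$ is not positive definite, $\gamma\ge\omega/\sqrt2$.
\end{proof}

\appendix

\section{Approximation of the Volterra kernels}

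\begin{lemm}\label{lem:dense}
For every system $\Sigma$ and every $\varepsilon>0$ there is a system $\Sigma'$ on some $\R^n$, with an injective output operator into $\mathcal H\oplus\R^n$, such that $\Lambda(\Sigma-\Sigma')<\varepsilon$. Here $\Sigma$ is extended by zero outputs.
\end{lemm}

\begin{proof}
Iterating the mild formulation and using It\^o's isometry, as in \cite[Section 5]{BH}, gives
\[
\nu\Lambda(\Sigma)^2=\sum_{k\ge0}\sum_{j_1,\dots,j_k}\int_{(0,\infty)^{k+1}}e^{2\nu(t_0+\dots+t_k)}\|h_{j_1\dots j_k}(t)\|_{\rm HS}^2\,dt,
\]
where $h_{j_1\dots j_k}(t):=CT(t_0)N_{j_1}T(t_1)\cdots N_{j_k}T(t_k)B$. The kernels of an error system are the differences of the kernels. So $\sqrt\nu\Lambda$ is the norm of a weighted Fock space.

Consider the families of kernels with a single non-zero member, of the form $e^{-a_0t_0-\dots-a_kt_k}\,c\,b^T$ with all $a_i>\nu$. They span a dense subspace, because decaying exponentials span a dense subspace of $L^2(0,\infty)$. Such a family, with index $j_1\dots j_k$, is realised on $\R^{k+1}$ with basis $e_0,\dots,e_k$ by
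\[
A=-\diag(a_0,\dots,a_k),\quad N_j=\sum_{i:\,j_i=j}e_{i-1}e_i^T,\quad B=e_kb^T,\quad C=c\,e_0^T .
\]
Linear combinations are realised by direct sums. These systems are triangular, so their second moments decay at a rate greater than $2\nu$. We can therefore append a small multiple of the state to the output at an arbitrarily small cost in $\Lambda$.
\end{proof}

\section{Computing the reduced system}\label{app:time}

We complete the proof of Theorems~\ref{theo:inf} and~\ref{theo:H2}. Call a positive number \emph{moderate} if its logarithm is bounded in modulus by a polynomial in the input length. Gaussian elimination over $\mathbb Q$ takes polynomial time, and the non-zero singular values of a rational matrix of polynomial length are moderate \cite{GLS}. This applies in particular to $\Pi$. The small parameters below are chosen one after another, and moderate values suffice to keep the total additional error below $\delta$.

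\subsection*{Regularisation}
Replace $B$ by $(B\ \ \theta I)$ and $C$ by $\binom C{\theta I}$, with $0<\theta<1$. The system $(A,N,I,I)$ has gain at most $2\|\Pi\|$ and squared $\Ht$ norm $\tr\Pi$. So the best errors increase by at most a moderate multiple of $\theta$. Deleting the new inputs and outputs from a reduced model does not increase its error. We may therefore work with the new system, for which $\Ly(\Ob)\le-\theta^2I$.

\subsection*{The semidefinite programs}
We use the following fact \cite{GLS,dKV}. Suppose that the feasible set of a rational semidefinite program contains a known ball and is contained in another one, both of moderate radius. Then a rational feasible point whose value is within a given moderate tolerance of the optimum can be found in polynomial time.

The feasible set of \eqref{eq:P2} satisfies $0\le S\le\Ob$ and contains such a ball about $(1-\frac r{2n})\Ob$. For \eqref{eq:Pinf} take the centre $S=\Ob$, $Y=(1-\frac r{2n})\Ob$, $g=g_0$, with a moderate rational $g_0\ge1+2\|\Ob B\|^2/\theta^2$. Adding the constraint $g\le g_0+1$ does not change the value. Choosing $u=(0,(x-Ax)/\theta)$ in \eqref{eq:lmi} gives $2\|S\|\le g(1+\|A\|)^2/\theta^2$, so the feasible set then has moderate radius.

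\subsection*{The normal form}
Among any $n+1$ values of $\varepsilon$, one makes $\Ob-S'$ invertible. Symmetric elimination, followed by scaling with rational approximations of square roots, gives a rational invertible $T$ such that $T^T(\Ob-S')T$ is close to $J=\diag(I_p,-I_q)$, with $p\le k$. We replace $S'$ by $\Ob-T^{-T}JT^{-1}$. This perturbation can be made smaller than any given moderate number. It is absorbed by the margin in
\[
\Ly(\varepsilon\Pi)[x]+2\varepsilon\langle\Pi x,Bu\rangle\le\varepsilon\big(1+2\|\Pi B\|^2\big)|u|^2-\tfrac\varepsilon2\big(|x|^2+|u|^2\big).
\]
Hence the polynomial $F$ in \eqref{eq:F} has rational coefficients of polynomial length, and $h$ is moderate. By Step 2 in the proof of Proposition~\ref{prop:min}, we only need a rational $K\in\mathbb B$ with $\|F(K)\|<h$.

\subsection*{Analytic continuation}
Let $L\ge4h$ be a moderate rational bound for $F$ and its derivative on $\overline{\mathbb B}$, and put
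\[
F_t(K):=tF(K)+(1-t)LK,\qquad t_i:=1-(7/8)^i .
\]
For complex $t$ with $|t-t_i|\le(1-t_i)/4$ and every boundary triple, \eqref{eq:boundary} gives
\[
\re a^*F_t(K)b\ge2ht_i+(1-t_i)L-2L|t-t_i|\ge2h .
\]

We construct rational $K_i\in\mathbb B$ with small residuals $E_i:=F_{t_i}(K_i)$, starting from $K_0=0$ and $E_0=0$. Suppose that $\|E_i\|\le h$. By Lemma~\ref{lem:hol} and the implicit function theorem, $F_t(K)=E_i$ has a unique solution $K(t)\in\mathbb B$ on the above disc. It is holomorphic in $t$, and $K(t_i)=K_i$.

The point $t_{i+1}$ lies at half the radius of the disc. By Cauchy's estimates, the Taylor polynomial of degree $\mu\ge2$ approximates $K(t_{i+1})$ within $2^{-\mu}$. Multiply its value by $1-3\cdot2^{-\mu}$ and round it to a dyadic matrix $K_{i+1}$ with an error of norm at most $2^{-\mu}$. Then $K_{i+1}\in\mathbb B$ and $\|K_{i+1}-K(t_{i+1})\|\le6\cdot2^{-\mu}$. Hence
\[
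\|E_{i+1}\|\le\|E_i\|+6L\,2^{-\mu}.
\]
Take $l:=\lceil\log_{8/7}(8L/h)\rceil$ steps, and choose the least $\mu$ with $6Ll\,2^{-\mu}\le h/4$. Then all residuals are at most $h/4$, and
\[
\|F(K_l)\|\le\|E_l\|+2L(1-t_l)\le h/2 .
\]

Both $l$ and $\mu$ are $\mathcal O(\log(L/h))$. The Taylor coefficients are found recursively from linear systems with the invertible rational matrix $F_{t_i}'(K_i)$. By induction, the $j$-th coefficient has a denominator dividing $D^{2j-1}$ for one integer $D$ of polynomial length. Its norm is at most $(4/(1-t_i))^j$. Each step therefore takes polynomial time.

\subsection*{The output}
The matrices $Z$ and $R$ obtained from $K_l$ are rational, and we may take $M=\Delta_+^{-1/2}\ell_+$. Put $V':=R^{-1}\ell_+^T(\ell_+R^{-1}\ell_+^T)^{-1}$. In the coordinates $\Delta_+^{1/2}z$, the system \eqref{eq:red} has the rational matrices
\[
\ell_+AV'-\Delta_+V'^TRV',\qquad\ell_+N_jV',\qquad\ell_+B,\qquad CV' .
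\]
This completes the proof.

\end{document}
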